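\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\PIexp}{PIexp}

\begin{document}

\title[Amitsur's conjecture for arbitrary Hopf actions]{On Amitsur's conjecture for Lie and associative algebras with an arbitrary Hopf algebra action}
\author{Claude}
\date{Autonomous unpublished manuscript}

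\begin{abstract}
We prove the analog of Amitsur's conjecture for every finite dimensional $H$-module Lie algebra $L$ over a field of characteristic $0$, with no restriction on the Hopf algebra $H$ or on its action, and give a formula for the Hopf PI-exponent $d$. Moreover, if $L$ is not nilpotent, its $H$-codimensions lie between two positive multiples of $n^td^n$, where $2t$ is an integer. The same holds for finite dimensional associative $H$-module algebras. As a consequence, the PI-exponent of $L$ is not changed by an action of any Lie algebra by derivations, or by a rational action of any connected affine algebraic group by automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Amitsur's conjecture says that codimensions of polynomial identities have an integer exponential growth rate. It was proved by A.~Giambruno and M.\,V.~Zaicev for associative PI-algebras (see~\cite{GZ}) and by M.\,V.~Zaicev~\cite{Zai} for finite dimensional Lie algebras. Its analog for all finite dimensional Lie algebras with an action of a Hopf algebra $H$ is stated in~\cite[Conjecture~1.1]{GorTaft}, where this form of the conjecture is attributed to Yu.\,A.~Bahturin.

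A.\,S.~Gordienko confirmed the analog for $H$-nice Lie algebras~\cite{GorNice}, whose radicals and Levi and Wedderburn--Mal'cev decompositions are compatible with the action, and for Lie algebras whose solvable radical is nilpotent and $H$-invariant~\cite[Theorem~6]{GorFormula}. He also treated Lie algebras simple with respect to a Taft algebra action~\cite{GorTaft}, where the radical need not be invariant. For associative algebras, positive results were obtained when the radical is invariant~\cite{GorAssoc}, when $H$ is finite dimensional semisimple~\cite{Karasik}, and for actions of certain Ore extensions~\cite{GorOre}.

In Theorem~\ref{TheoremMain} we prove the conjecture in full, for Lie and for associative algebras of finite dimension. We also replace the bounds $C_1n^{r_1}d^n\leqslant c_n^H(L)\leqslant C_2n^{r_2}d^n$ of~\cite{GorNice, GorFormula} by bounds with $r_1=r_2\in\frac12\mathbb Z$. For ordinary identities of finite dimensional associative algebras, such bounds are due to A.~Berele and A.~Regev~\cite{BR} together with~\cite{GZmon}, and the power of $n$ was computed in~\cite{AJK}. For Lie algebras, G.~Janssens~\cite[Section~1]{Janssens} recorded this question as open even when the action is trivial.

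By~\cite[Theorems~4 and~5]{GorFormula}, the PI-exponent of a finite dimensional Lie algebra is not affected by an action of a semisimple Lie algebra or of a connected reductive group. In Section~\ref{SectionDer} we remove the words ``semisimple'' and ``reductive''. For derivations of associative algebras this was done by C.~Rizzo~\cite{Rizzo}.

The proof uses no $H$-invariant structure theory. Its place is taken by an inequality for dimensions of $H$-submodules (Section~\ref{SectionSub}). In Section~\ref{SectionTraces} this inequality and the Hilbert--Mumford criterion show that a certain algebra of traces contains a power of a determinant. In Section~\ref{SectionBounds} we compare $H$-codimensions with the growth of such algebras.

\section{Polynomial $H$-identities and their codimensions}

Throughout the article, $F$ is a field of characteristic $0$ and $H$ is a Hopf algebra over $F$ with comultiplication $h\mapsto h_{(1)}\otimes h_{(2)}$, counit $\varepsilon$, and antipode $S$. We do not assume that $\dim H<\infty$ or that $S$ is bijective.

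The letter $L$ denotes a finite dimensional algebra which is either Lie or associative (possibly without $1$). When both cases are treated together, the product is written as $ab$. We assume that $L$ is an \textit{$H$-module algebra}, i.e. a left $H$-module with $h(ab)=(h_{(1)}a)(h_{(2)}b)$ for all $h\in H$ and $a,b\in L$.

Let $\bar V_n\subseteq\Hom_F(L^{\otimes n},L)$ be the linear span of the maps
$$(x_1,\ldots,x_n)\mapsto (h_1x_{\sigma(1)})(h_2x_{\sigma(2)})\ldots(h_nx_{\sigma(n)}),\qquad h_i\in H,\ \sigma\in S_n,$$
with all arrangements of brackets. This is the space of multilinear $H$-polynomials of degree $n$ modulo the $H$-identities of $L$, and $c_n^H(L):=\dim\bar V_n$ is the $n$th \textit{$H$-codimension} of $L$. It is clear from this description that $c_n^H(L)$ is preserved by extensions of the base field.

\begin{conjecture}
The limit $\PIexp^H(L):=\lim\limits_{n\to\infty}\sqrt[n]{c_n^H(L)}$ exists and is an integer.
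\end{conjecture}

For $H=F$ we omit the superscript, and for a group algebra $H=FG$ we write $c_n^G(L)$ and $\PIexp^G(L)$. The notation $a_n\asymp b_n$ means that $a_n/b_n$ lies between two positive constants for all large $n$.

\section{Formulas for the exponential and the polynomial part}

In Subsections~\ref{Subsectiond} and~\ref{Subsectiont} the field $F$ is algebraically closed.

\subsection{The exponential part}\label{Subsectiond}

If $L$ is a Lie algebra, let $\rho:=\ad$ and let $A\subseteq\End_F(L)$ be the associative algebra generated by $1$ and $\rho(L)$. If $L$ is associative, let $A:=F1\oplus L$ and let $\rho\colon L\to A$ be the inclusion.

Let $E_1,\ldots,E_s$ be all irreducible $A$-modules, up to isomorphism, on which $L$ acts nontrivially. In the Lie case these are the nontrivial composition factors of the adjoint module. Note that $s=0$ if and only if $L$ is nilpotent. Fix an ordinary Wedderburn--Mal'cev decomposition
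$$A=A_0\oplus A_1\oplus\ldots\oplus A_s\oplus J.$$
Here $J$ is the Jacobson radical, $A_\alpha\cong\End_F(E_\alpha)$ for $\alpha\geqslant1$, and $A_0$, of dimension $0$ or $1$, corresponds to the trivial module. Accordingly,
\begin{equation}\label{EqRho}
\rho=\rho_1+\ldots+\rho_s+\rho_J,\qquad \rho_\alpha\colon L\to A_\alpha,\quad \rho_J\colon L\to J.
\end{equation}
Fix $p\in\mathbb N$ with $J^p=0$ and matrix units $e^{(\alpha)}_{ij}\in A_\alpha$. Put $e_\alpha:=e^{(\alpha)}_{11}$.

We call a set $\Sigma\subseteq\{1,\ldots,s\}$ \textit{admissible} if it is empty or $e_{\alpha_1}Ae_{\alpha_2}A\ldots Ae_{\alpha_r}\ne0$ for some ordering $\alpha_1,\ldots,\alpha_r$ of $\Sigma$. This is the condition of Giambruno and Zaicev~\cite{GZ} applied to $A$ (cf. also~\cite{GorRep}). It does not involve $H$. Define
$$I_\Sigma:=\bigcap_{\alpha\in\Sigma}\Ann E_\alpha,\qquad D_\Sigma:=\{a\in L\mid Ha\subseteq I_\Sigma\},\qquad d(\Sigma):=\dim L/D_\Sigma,$$
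where annihilators are taken in $L$. Then $D_\Sigma$ is the largest $H$-submodule of $I_\Sigma$, and it is an ideal of $L$. Let
$$d(L,H):=\max\{d(\Sigma)\mid\Sigma\text{ is admissible}\}.$$

\subsection{The polynomial part}\label{Subsectiont}

Suppose that $L$ is not nilpotent, so that $d:=d(L,H)\geqslant1$. Let $k\geqslant0$ and $m:=k(d+1)$. Split $\{1,\ldots,m\}$ in any way into $k$ blocks of size $d+1$, and let $\Pi\subseteq S_m$ be the group of permutations preserving each block. Consider the elements
\begin{equation}\label{EqWord}
\sum_{\sigma\in\Pi}(\sign\sigma)\,a_0\,\rho(h_1b_{\sigma(1)})\,a_1\ldots\rho(h_mb_{\sigma(m)})\,a_m
\end{equation}
where $a_i\in A$, $h_i\in H$, $b_i\in L$. We call $\Sigma$ \textit{$k$-admissible} if there is a nonzero element~(\ref{EqWord}) in which the $a_i$ are written as products and every $e_\alpha$, $\alpha\in\Sigma$, is a factor of some $a_i$. Thus $0$-admissible means admissible, and every $k$-admissible set is admissible.

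\begin{lemma}\label{LemmaJk}
The element~(\ref{EqWord}) belongs to $J^k$. In particular, it is zero if $k\geqslant p$.
\end{lemma}
\begin{proof}
Expand by~(\ref{EqRho}). We get a sum of expressions of the same form in which each of the $m$ symbols $\rho$ is replaced by $\rho_J$ or by some $\rho_\alpha$. Take one in which $\rho_J$ occurs fewer than $k$ times, and let $\Sigma$ be the set of those $\alpha$ that occur. If $\Sigma$ is not admissible, the expression is zero. Otherwise choose a block without $\rho_J$. The expression is an alternating multilinear function of the images in $L/D_\Sigma$ of the $d+1$ elements $b_i$ of this block. Since $d(\Sigma)\leqslant d$, it is again zero.
\end{proof}

If $L$ is a Lie algebra, then $L/I_\Sigma$ has a faithful completely reducible module, so it is the direct sum of simple ideals and its center~\cite[Chapter~III, Theorem~10]{Jac}. By \textit{$\Sigma$-modules} we mean the $L$-modules $E_\alpha$, $\alpha\in\Sigma$, and, in the Lie case, also these simple ideals. A \textit{trace function} is a function of variables $x_i\in L$ of the form
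$$\tr_E\bigl((h_1x_{i_1})\circ\ldots\circ(h_lx_{i_l})\bigr),\qquad l\geqslant1,\ h_j\in H,$$
where $E$ is a $\Sigma$-module and $\circ$ is the composition of operators on $E$. It depends only on the classes of the $x_i$ modulo $D_\Sigma$.

Let $T(\Sigma)$ be the algebra of polynomial functions of $(x_1,\ldots,x_d)\in L^{\oplus d}$ generated by $1$ and the trace functions of these variables. Denote by $\delta(\Sigma)$ its transcendence degree and put
$$t(L,H):=\max\left\{k+\frac{\delta(\Sigma)-d^2}2\ \Bigl|\ \Sigma\text{ is $k$-admissible},\ d(\Sigma)=d\right\}.$$
By Lemma~\ref{LemmaJk}, the maximum is taken over a finite set.

\subsection{Formulation of the theorem}

\begin{theorem}\label{TheoremMain}
Let $H$ be any Hopf algebra over a field $F$ of characteristic $0$, and let $L$ be a finite dimensional non-nilpotent $H$-module algebra, Lie or associative. Then there are $d\in\mathbb N$, $t\in\frac12\mathbb Z$, and $C_1,C_2>0$ such that
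$$C_1n^td^n\leqslant c_n^H(L)\leqslant C_2n^td^n\quad\text{for all }n\in\mathbb N.$$
If $F$ is algebraically closed, then $d=d(L,H)$ and $t=t(L,H)$.
\end{theorem}

The proof is completed in Subsection~\ref{SubsectionLower}. Since the codimensions of a nilpotent algebra are eventually zero, we obtain the following.

\begin{corollary}
The analog of Amitsur's conjecture is true for all finite dimensional $H$-module Lie algebras and all finite dimensional associative $H$-module algebras in characteristic $0$.
\end{corollary}

\begin{corollary}
Suppose that $F$ is algebraically closed and $L$ is $H$-simple, i.e. $L^2\ne0$ and the only $H$-invariant ideals are $0$ and $L$. Then $\PIexp^H(L)=\dim L$.
\end{corollary}
\begin{proof}
We have $L^2=L$, so $s\geqslant1$. The set $\{1\}$ is admissible, and the proper $H$-invariant ideal $D_{\{1\}}$ is zero.
\end{proof}

\begin{remark}
The theorem fails for bialgebras: Janssens~\cite{Janssens} found a finite dimensional Lie algebra graded by a monoid of order $2$ whose graded exponent is $2+2\sqrt2$. For $H$-nice algebras he also conjectured that $c_n^H(L)/(n^td^n)$ converges~\cite[Conjecture~1.2]{Janssens}. We do not prove this convergence.
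\end{remark}

In the first example the nilpotent radical is not $H$-invariant and the algebra is not $H$-simple. In both examples $F$ is algebraically closed.

\begin{example}
Let $\zeta$ be a primitive $m$th root of unity, $m\geqslant2$. The Taft algebra $H$ of dimension $m^2$, with its standard generators $c$ and $v$, acts on $C=F[z]/(z^m)$ by $cz^j=\zeta^jz^j$ and $vz^j=(1+\zeta+\ldots+\zeta^{j-1})z^{j-1}$. Let $L=\langle a,b\rangle_F\otimes C$ where $[a,b]=b$. Then $\PIexp(L)=1$ and $\PIexp^H(L)=m$.
\end{example}
\begin{proof}
The only nontrivial composition factor is given by the character $\chi(a\otimes f)=f(0)$, $\chi(b\otimes f)=0$. The forms $\chi\circ v^j$, $0\leqslant j<m$, are linearly independent, so $D_{\{1\}}=b\otimes C$.
\end{proof}

\begin{example}
If $L$ is a simple Lie algebra of dimension $d$, then $c_n(L)\asymp n^{-d/2}d^n$.
\end{example}
\begin{proof}
Here $s=1$, and only $k=0$ is possible. The algebra $T(\{1\})$ consists of $\Aut(L)$-invariant functions. It contains $\kappa(x_i,x_j)$ and $\kappa([x_i,x_j],x_l)$, where $\kappa$ is the Killing form, and these determine the structure constants of a basis $x_1,\ldots,x_d$. So $T(\{1\})$ separates the $\Aut(L)$-orbits of bases. The orbits have dimension $d$, whence $\delta(\{1\})=d^2-d$.
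\end{proof}

\section{Derivations and connected groups}\label{SectionDer}

\begin{theorem}\label{TheoremDer}
Let $L$ be a finite dimensional Lie algebra over a field $F$ of characteristic $0$.
\begin{enumerate}
\item If any Lie algebra $\mathfrak g$ acts on $L$ by derivations, then $\PIexp^{U(\mathfrak g)}(L)=\PIexp(L)$.
\item If $F$ is algebraically closed and any connected affine algebraic group $G$ acts on $L$ rationally by automorphisms, then $\PIexp^G(L)=\PIexp(L)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $F$ is algebraically closed and $L$ is not nilpotent. The group $\Aut(L)$ permutes the finitely many ideals $\Ann E_\alpha$. Hence each of them is invariant under the identity component of $\Aut(L)$. It is then also invariant under the Lie algebra of $\Aut(L)$, which in characteristic $0$ consists of all derivations of $L$. So in both cases $D_\Sigma=I_\Sigma$ for all $\Sigma$. Therefore $d(L,H)=d(L,F)$, and Theorem~\ref{TheoremMain} applies.
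\end{proof}

In the rest of the article $F$ is algebraically closed.

\section{$H$-submodules and $H$-invariant ideals}\label{SectionSub}

We first replace a subspace $U\subseteq L$ by a family of left ideals having, on average, the same dimension. This is a filtration of Harder--Narasimhan type. Lemma~\ref{LemmaDensity} is a special case of the facts on density filtrations in~\cite[Section~1]{Bartholdi}, where they serve to replace subspaces by subcoalgebras. We include the short proof.

\begin{lemma}\label{LemmaDensity}
For every irrational $\theta\in(0,1)$, the function $f(Y):=\dim(U\cap Y)-\theta\dim Y$ on the set of left ideals of $L$ attains its maximum at a unique left ideal $Y_\theta(U)$. Moreover,
$$\int_0^1\dim Y_\theta(U)\,d\theta=\dim U,\qquad \int_0^1\dim\frac{Y_\theta(U)+Z}{Z}\,d\theta\leqslant\dim\frac{U+Z}{Z}$$
for every left ideal $Z$. The same is true for right ideals.
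\end{lemma}
\begin{proof}
We have
\begin{equation}\label{EqSuper}
f(Y+Y')+f(Y\cap Y')\geqslant f(Y)+f(Y').
\end{equation}
So if $Y$ and $Y'$ are maximizers, then so are $Y+Y'$ and $Y\cap Y'$. As $\theta$ is irrational, all maximizers have the same dimension. Hence $Y=Y'$.

The maximal value $g(\theta)$, $0\leqslant\theta\leqslant1$, is the maximum of finitely many affine functions with integer coefficients. We have $g(0)=\dim U$, $g(1)=0$, and $g'(\theta)=-\dim Y_\theta(U)$ for irrational $\theta$. This gives the equality.

Let $Y=Y_\theta(U)$ and $Y'=Y_\theta(U\cap Z)$. Intersecting $Y'$ with $Z$ does not change its intersection with $U\cap Z$, so $Y'\subseteq Z$. Thus $Y'$ maximizes $f$ among the left ideals contained in $Z$, and $f(Y\cap Y')\leqslant f(Y')$. By~(\ref{EqSuper}), $f(Y+Y')\geqslant f(Y)$. Hence $Y'\subseteq Y\cap Z$ and
$$\dim(U\cap Z)\leqslant\int_0^1\dim(Y_\theta(U)\cap Z)\,d\theta.$$
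Subtracting this from the equality, we get the required inequality.
\end{proof}

The next lemma is the only place where the antipode is used.

\begin{lemma}\label{LemmaInvariant}
If $U$ is an $H$-submodule, then so is $Y_\theta(U)$, both in the case of left ideals and in the case of right ideals.
\end{lemma}
\begin{proof}
Put $Y=Y_\theta(U)$. Since $H$ is the union of its finite dimensional subcoalgebras, it suffices to show that $CY\subseteq Y$ for each such subcoalgebra $C\ne0$.

Consider left ideals first. Let $L$ act on $L\otimes C$ by left multiplication in the first factor. As in Lemma~\ref{LemmaDensity}, the function
$$\tilde f(X):=\dim\bigl((U\otimes C)\cap X\bigr)-\theta\dim X$$
has a unique maximizer among the $L$-invariant subspaces $X\subseteq L\otimes C$. By uniqueness, it is invariant under $\id\otimes\GL(C)$, hence under $\id\otimes\End_F(C)$. So it has the form $Y'\otimes C$ for a left ideal $Y'$. Since $\tilde f(Y'\otimes C)=f(Y')\dim C$, the maximizer is $Y\otimes C$.

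The operators
$$\beta(y\otimes c):=(Sc_{(2)})y\otimes c_{(1)},\qquad \gamma(y\otimes c):=c_{(2)}y\otimes c_{(1)}$$
on $L\otimes C$ are mutually inverse and preserve $U\otimes C$. For $a,y\in L$ and $h\in H$ we have
$$(Sh_{(1)})\bigl((h_{(2)}a)y\bigr)=\bigl((Sh_{(2)})h_{(3)}a\bigr)\bigl((Sh_{(1)})y\bigr)=a\bigl((Sh)y\bigr).$$
Therefore $a\cdot\beta(y\otimes c)=\beta\bigl((c_{(2)}a)y\otimes c_{(1)}\bigr)$, and $\beta(Y\otimes C)$ is $L$-invariant. It has the same value of $\tilde f$ as $Y\otimes C$. Hence $\beta(Y\otimes C)=Y\otimes C$, and so $\gamma(Y\otimes C)=Y\otimes C$. Applying $\id\otimes\varepsilon$, we get $CY\subseteq Y$.

For right ideals we use right multiplications and the operator $\beta'(y\otimes c):=(Sc_{(1)})y\otimes c_{(2)}$. It preserves $U\otimes C$ and is bijective, since $y\otimes c\mapsto(S^2c_{(1)})y\otimes c_{(2)}$ is its left inverse. We have
$$(Sh_{(2)})\bigl(y\,((S^2h_{(1)})a)\bigr)=\bigl((Sh_{(3)})y\bigr)\bigl((Sh_{(2)})(S^2h_{(1)})a\bigr)=\bigl((Sh)y\bigr)a,$$
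so $\beta'(y\otimes c)\cdot a=\beta'\bigl(y\,((S^2c_{(1)})a)\otimes c_{(2)}\bigr)$. As above, $\beta'(Y\otimes C)=Y\otimes C$, whence $(SC)Y\subseteq Y$. Thus $\beta$ maps the finite dimensional space $Y\otimes C$ into itself. Then so does $\gamma=\beta^{-1}$, and again $CY\subseteq Y$.
\end{proof}

The following inequality was suggested by S.~Skryabin's projectivity theorem for equivariant modules~\cite{Skryabin}, although the proof does not use that theorem.

\begin{lemma}\label{LemmaInequality}
Let $\mathfrak m_1,\ldots,\mathfrak m_q$ be maximal ideals of $L$ whose intersection contains no nonzero $H$-submodule. Then there are integers $d_j\geqslant0$ with $d_1+\ldots+d_q=\dim L$ such that for every $H$-submodule $U\subseteq L$
\begin{equation}\label{EqInequality}
\dim U\leqslant\sum_{j=1}^q d_j\,\frac{\dim\bigl((U+\mathfrak m_j)/\mathfrak m_j\bigr)}{\dim(L/\mathfrak m_j)}.
\end{equation}
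\end{lemma}
\begin{proof}
Let $D_j$ be the largest $H$-submodule of $\mathfrak m_1\cap\ldots\cap\mathfrak m_j$. Then $L=D_0\supseteq D_1\supseteq\ldots\supseteq D_q=0$. Put $d_j:=\dim D_{j-1}/D_j$.

Suppose first that $U$ is an $H$-invariant two-sided ideal. If $U\subseteq\mathfrak m_j$, then $U\cap D_{j-1}=U\cap D_j$. Otherwise $U+\mathfrak m_j=L$. In both cases $\dim(U\cap D_{j-1})/(U\cap D_j)$ does not exceed the $j$th summand, and~(\ref{EqInequality}) follows.

By Lemma~\ref{LemmaDensity}, if~(\ref{EqInequality}) holds for all $Y_\theta(U)$, then it holds for $U$. Left ideals of a Lie algebra are two-sided, so in the Lie case Lemma~\ref{LemmaInvariant} finishes the proof.

Let $L$ be associative and let $U$ be an $H$-invariant right ideal. For $a\in L$ and all but finitely many $\xi\in F$, the map $y\mapsto y+\xi ya$ is an automorphism of the left $L$-module $L$ preserving $U$. By uniqueness, it preserves the left ideal $Y_\theta(U)$. Hence $Y_\theta(U)$ is an $H$-invariant two-sided ideal. This proves~(\ref{EqInequality}) for $H$-invariant right ideals. The general case now follows from the versions of Lemmas~\ref{LemmaDensity} and~\ref{LemmaInvariant} for right ideals.
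\end{proof}

\section{Algebras of traces}\label{SectionTraces}

From now on $L$ is not nilpotent, $d=d(L,H)$, and $t=t(L,H)$. In this section we fix a set $\Sigma$ with $d(\Sigma)=d$ and write $\bar L:=L/D_\Sigma$, $T:=T(\Sigma)$, $\delta:=\delta(\Sigma)$. Then $T=\bigoplus_nT_n$ is a graded subalgebra of the algebra $K$ of polynomial functions on $\bar L^{\oplus d}$. Let $\det\in K$ be the determinant of $x_1,\ldots,x_d$ in a fixed basis of $\bar L$.

\subsection{A power of the determinant}

We use the Hilbert--Mumford criterion~\cite[Chapter~2]{MFK} in the following form. If all homogeneous invariants of positive degree vanish at a vector of a finite dimensional rational $\SL_d$-module, then some one-parameter subgroup takes this vector to $0$ in the limit. The way we apply it is familiar from representations of quivers~\cite{King}.

\begin{lemma}\label{LemmaDet}
The algebra $T$ contains $\det^\ell$ for some $\ell\in\mathbb N$. Moreover, $T_n\ne0$ for all $n\geqslant2$.
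\end{lemma}
\begin{proof}
Define symmetric bilinear forms $\kappa_1,\ldots,\kappa_q$ on $L$ as follows. In the associative case take $\tr_{E_\alpha}(x\circ y)$ for $\alpha\in\Sigma$. In the Lie case take $\tr_B(x\circ y)$ for the simple ideals $B$ of $L/I_\Sigma$, and the nonzero forms among $\tr_{E_\alpha}(x)\tr_{E_\alpha}(y)$, $\alpha\in\Sigma$. The kernel $\mathfrak m_j$ of $\kappa_j$ is a maximal ideal, with quotient $A_\alpha$, $B$, or a one-dimensional algebra, respectively. Furthermore, $\bigcap_j\mathfrak m_j=I_\Sigma$. In the Lie case this holds because the center of $L/I_\Sigma$ acts on each $E_\alpha$ by scalars. So Lemma~\ref{LemmaInequality} applies to $\bar L$ and the ideals $\mathfrak m_j/D_\Sigma$.

Let $\omega_1,\ldots,\omega_N$ be a basis of the span of the forms $\kappa_j(hx,h'y)$ on $\bar L$, where $h,h'\in H$. Suppose that subspaces $U,U'\subseteq\bar L$ satisfy $\omega_i(U,U')=0$ for all $i$. Then the images of $HU$ and $HU'$ in $L/\mathfrak m_j$ are orthogonal with respect to a nondegenerate form. So their dimensions add up to at most $\dim L/\mathfrak m_j$. Adding the inequalities~(\ref{EqInequality}) for $HU$ and $HU'$, we obtain
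\begin{equation}\label{EqOrth}
\dim U+\dim U'\leqslant d.
\end{equation}

Assume that all homogeneous $\SL(\bar L)$-invariants of positive degree vanish at the tuple $(\omega_1,\ldots,\omega_N)$. By the Hilbert--Mumford criterion, there are a basis $v_1,\ldots,v_d$ of $\bar L$ and integers $w_1\leqslant\ldots\leqslant w_d$ with zero sum such that $\omega_i(v_a,v_b)=0$ whenever $w_a+w_b\leqslant0$. Since $\sum_a(w_a+w_{d+1-a})=0$, we have $w_a+w_{d+1-a}\leqslant0$ for some $a$. Then $U=\langle v_1,\ldots,v_a\rangle_F$ and $U'=\langle v_1,\ldots,v_{d+1-a}\rangle_F$ contradict~(\ref{EqOrth}).

Hence some homogeneous invariant $\Theta$ of positive degree does not vanish at our tuple. Regard $\Theta$ as a polynomial in the entries of $N$ Gram matrices, and substitute in it the matrices $\bigl(\omega_i(x_a,x_b)\bigr)_{a,b=1}^d$. Their entries lie in $T$. We get a homogeneous element of $T$ of positive degree which is a nonzero constant on the set $\det=1$. Such a polynomial is a scalar multiple of a power of $\det$.

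If some $\tr_{E_\alpha}(x)$, $\alpha\in\Sigma$, is nonzero, then $T_1\ne0$. Otherwise $L/I_\Sigma$ is a nonzero semisimple Lie algebra, $d\geqslant3$, and $\kappa_1(x_1,x_2)$ and $\kappa_1([x_1,x_2],x_3)$ are nonzero elements of $T_2$ and $T_3$. As $T$ is a domain, the last assertion follows.
\end{proof}

\subsection{Growth}

For $\lambda\vdash n$, let $M(\lambda)$ be the corresponding irreducible $FS_n$-module. If $\lambda$ has at most $d$ rows, let $W(\lambda)$ be the corresponding irreducible polynomial $\GL_d$-module. For a polynomial $\GL_d$-module $X$, denote by $m_\lambda(X)$ the multiplicity of $W(\lambda)$ in $X$ and put
$$\|X\|_n:=\sum_{\lambda\vdash n}m_\lambda(X)\dim M(\lambda).$$
The group $\GL_d$ acts on $K$ and on $T$ by linear substitutions of $x_1,\ldots,x_d$.

\begin{lemma}\label{LemmaGrowth}
We have $\|T\|_n\asymp n^{(\delta-d^2)/2}d^n$. For every finite dimensional polynomial $\GL_d$-module $Y$ we have $\|T\otimes Y\|_n=O\bigl(n^{(\delta-d^2)/2}d^n\bigr)$.
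\end{lemma}
\begin{proof}
For $\lambda\vdash n$ with at most $d$ rows, put $r(\lambda):=n-d\lambda_d$, $l_i:=\lambda_i+d-i$, and $n':=\sum_il_i=n+d(d-1)/2$. The dimension formulas of Frobenius--Young and Weyl give
$$\frac{\dim M(\lambda)}{\dim W(\lambda)}=\Bigl(\prod_{i<j}(j-i)\Bigr)\,\frac{n!}{n'!}\cdot\frac{n'!}{l_1!\ldots l_d!}.$$
Note that $r(\lambda)/d\leqslant\max_i|l_i-n'/d|\leqslant r(\lambda)+d$. If some $l_i<n'/(2d)$, the multinomial coefficient is exponentially smaller than $d^n$. Otherwise we apply Stirling's formula. We obtain constants $c,C>0$ such that
\begin{equation}\label{EqGauss}
\frac{\dim M(\lambda)}{\dim W(\lambda)}\leqslant Cn^{(1-d^2)/2}d^n\exp\bigl(-c\,r(\lambda)^2/n\bigr)\quad\text{for all }\lambda,
\end{equation}
\begin{equation}\label{EqGaussLower}
\frac{\dim M(\lambda)}{\dim W(\lambda)}\geqslant c\,n^{(1-d^2)/2}d^n\quad\text{if }r(\lambda)\leqslant\sqrt n.
\end{equation}
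Denote by $X_n(r)$ the sum of all submodules $W(\lambda)$ of a module $X$ with $\lambda\vdash n$ and $r(\lambda)\leqslant r$. Multiplication by $\det$ adds a column of height $d$ to $\lambda$ and does not change $r(\lambda)$.

The algebra $T$ contains $\delta$ algebraically independent homogeneous elements of equal degree, and nonzero elements of all degrees $\geqslant2$. Hence $\dim T_m\geqslant c'm^{\delta-1}$ for some $c'>0$ and all large $m$. For large $n$, choose $m\equiv n\pmod{\ell d}$ with $\sqrt n/2\leqslant m\leqslant\sqrt n$. By Lemma~\ref{LemmaDet}, $\det^{(n-m)/d}T_m\subseteq T_n(\sqrt n)$. Now~(\ref{EqGaussLower}) gives the lower bound for $\|T\|_n$.

For the upper bounds we count leading monomials, as in~\cite{KK}. Let $T'_m$ be the space of homogeneous elements of $K$ of degree $m$ lying in the field of fractions of $T$. Fix a monomial order on $K$. Polynomials whose leading exponents are linearly independent are algebraically independent. So the leading exponents of the elements of all the $T'_m$ span a subspace of $\mathbb Q^{d^2}$ of dimension at most $\delta$. Those of degree $m$ lie in an affine subspace of dimension at most $\delta-1$, whence $\dim T'_m\leqslant(m+1)^{\delta-1}$.

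By Cauchy's formula, the isotypic component of $W(\lambda)$ in $K$ has dimension $(\dim W(\lambda))^2$. Hence it equals $\det^{\lambda_d}$ times the component of $(\lambda_1-\lambda_d,\ldots,\lambda_{d-1}-\lambda_d)$. Let $j$ be the largest multiple of $\ell$ not exceeding $\max(0,(n-r)/d)$. Then $T_n(r)\subseteq\det^jT'_{n-dj}$ and $n-dj\leqslant r+\ell d$. Thus $\dim T_n(r)=O((r+1)^{\delta-1})$ uniformly in $n$.

If $W(\lambda)$ occurs in $W(\nu)\otimes Y$, then $\lambda$ is obtained from $\nu$ by adding a bounded number of boxes, so $r(\nu)\leqslant r(\lambda)+O(1)$. Hence $\dim(T\otimes Y)_n(r)=O((r+1)^{\delta-1})$ too. Group the partitions by the value of $i=\lfloor r(\lambda)/\sqrt n\rfloor$. By~(\ref{EqGauss}),
$$\|T\otimes Y\|_n=O\Bigl(n^{(1-d^2)/2}d^n\sum_{i\geqslant0}e^{-ci^2}\bigl((i+2)\sqrt n\bigr)^{\delta-1}\Bigr)=O\bigl(n^{(\delta-d^2)/2}d^n\bigr).\qedhere$$
\end{proof}

\subsection{Traces and matrix entries}

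Let $\mathcal T_n$ be the span of those products of trace functions which are multilinear in $x_1,\ldots,x_n$. By an \textit{entry} of a $\Sigma$-module $E$ we mean a matrix entry, in a fixed basis, of an operator $(h_1x_{i_1})\circ\ldots\circ(h_lx_{i_l})$ on $E$, $l\geqslant0$, regarded as a function of the $x_i$. For $E_\alpha$ we use the basis corresponding to the $e^{(\alpha)}_{ij}$. The next lemma is a form of Yu.\,P.~Razmyslov's method of absorbing traces~\cite{Razmyslov}.

\begin{lemma}\label{LemmaEntries}
There is a number $q_0$, independent of $n$, such that every element of $\mathcal T_n$ is a linear combination of multilinear products of at most $q_0$ entries of the modules $E_\alpha$, $\alpha\in\Sigma$.
\end{lemma}
\begin{proof}
Let $v_1,\ldots,v_e$ be a basis of a $\Sigma$-module $E$. For $u\in\End_F(E)$ we have
$$(\tr u)\,y_1\wedge\ldots\wedge y_e=\sum_iy_1\wedge\ldots\wedge uy_i\wedge\ldots\wedge y_e\quad\text{for all }y_i\in E.$$
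Hence $(\tr u_1)\ldots(\tr u_N)\,v_1\wedge\ldots\wedge v_e$ is a sum of terms $w_1v_1\wedge\ldots\wedge w_ev_e$, where the $w_i$ are products of the $u_j$ and each $u_j$ is used exactly once. So a multilinear product of any number of trace functions of $E$ is a linear combination of multilinear products of $e$ entries of $E$.

Suppose that $E$ is a simple ideal of the Lie algebra $L/I_\Sigma$. It acts faithfully on some $E_\alpha$, $\alpha\in\Sigma$, and so embeds as an $L$-module into $\End_F(E_\alpha)$ with the commutator action. Expanding the commutators, we write each entry of $E$ as a linear combination of products of two entries of $E_\alpha$. Thus we can take $q_0=2\sum_E\dim E$.
\end{proof}

\section{Bounds for $H$-codimensions}\label{SectionBounds}

\subsection{$S_n$-cocharacters and upper bound}

We recall several facts on representations of $S_n$. For $\lambda\vdash n$ let $\bar\lambda:=(\lambda_1,\ldots,\lambda_d)$ and $k(\lambda):=\sum_{i>d}\lambda_i$. Suppose that $k(\lambda)$ is bounded. Then the hook lengths of $\lambda$ and $\bar\lambda$ differ only in boundedly many boxes and by bounded amounts. So, uniformly in $\lambda$,
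\begin{equation}\label{EqHook}
\dim M(\lambda)\asymp n^{k(\lambda)}\dim M(\bar\lambda).
\end{equation}

Call an element of an $FS_n$-module \textit{$k$-alternating} if it is alternating in each of $k$ disjoint subsets of $\{1,\ldots,n\}$ of size $d+1$. If the subsets are fixed, such elements of $M(\lambda)$ form an $FS_{n-k(d+1)}$-module. By Pieri's rule, $M(\nu)$ occurs in it if and only if $\lambda$ can be obtained from $\nu$ by adding $k$ vertical strips of size $d+1$. This has two consequences.
\begin{enumerate}
\item[(a)] If $M(\lambda)$ has a nonzero $k$-alternating element, then $k(\lambda)\geqslant k$.
\item[(b)] If $k=k(\lambda)\leqslant\lambda_d$, then $M(\nu)$ occurs for $\nu=(\lambda_1-k,\ldots,\lambda_d-k)$. Indeed, at each step we can add one box to each of the first $d$ rows and one box below them.
\end{enumerate}

Let $Z$ be a vector space and let $X$ be an $FS_n$-submodule of $\Hom_F(L^{\otimes n},Z)$. Denote by $X^\natural$ the $\GL_d$-module spanned by the polynomial maps
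$$(x_1,\ldots,x_d)\mapsto f(x_{i_1},\ldots,x_{i_n}),\qquad f\in X,\ 1\leqslant i_j\leqslant d.$$
By Schur--Weyl duality, if $\lambda$ has at most $d$ rows, then $m_\lambda(X^\natural)$ equals the multiplicity of $M(\lambda)$ in $X$.

\begin{lemma}\label{LemmaUpper}
$c_n^H(L)=O(n^td^n)$.
\end{lemma}
\begin{proof}
Let $P_n\subseteq\Hom_F(L^{\otimes n},A)$ be the span of the maps $\rho(h_1x_{\sigma(1)})\ldots\rho(h_nx_{\sigma(n)})$. In the associative case $c_n^H(L)=\dim P_n$. In the Lie case the Jacobi identity shows that $\bar V_{n+1}$ is spanned by the maps $f(x_1,\ldots,x_n)(hx_{n+1})$, $f\in P_n$, $h\in H$, so $c^H_{n+1}(L)\leqslant(\dim L)^2\dim P_n$. Thus it suffices to estimate
$$\dim P_n=\sum_{\lambda\vdash n}m(\lambda)\dim M(\lambda),$$
where $m(\lambda)$ is the multiplicity of $M(\lambda)$ in $P_n$.

Fix $k<p$ and put $m=k(d+1)$. Split the last $m$ of $n+m$ variables into $k$ sets of size $d+1$, and let $P_{n,k}\subseteq P_{n+m}$ consist of the maps alternating in each set. We regard $P_{n,k}$ as an $FS_n$-submodule of $\Hom_F(L^{\otimes n},Z)$, where $Z=\Hom_F(L^{\otimes m},A)$. Put $N_k:=\bigoplus_nP_{n,k}^\natural$.

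Every coordinate of an element of $N_k$ is a linear combination of coordinates of expressions~(\ref{EqWord}) in which the $a_i$ are products of factors $\rho(hx_j)$, $j\leqslant d$. Expand these factors by~(\ref{EqRho}). A nonzero term has fewer than $p$ factors $\rho_J(hx_j)$. Since $A_\alpha A_\beta=0$ for $\alpha\ne\beta$, the other factors form at most $m+p$ uninterrupted products, each lying in a single $A_\alpha$. As $A_\alpha=A_\alpha e_\alpha A_\alpha$, the set $\Sigma$ of those $\alpha$ that occur in the term is $k$-admissible.

By Procesi's theorem~\cite[Theorem~3.4]{Procesi}, every product of generic matrices of a given size is a linear combination of products of bounded length, with coefficients that are polynomials in traces of products of these matrices. Apply this to each uninterrupted product. We find a number $e$ such that the coordinates of every nonzero term lie in $T(\Sigma)Y_0$, where $Y_0$ is the space of polynomials on $L^{\oplus d}$ of degree at most $e$. We choose the same $e$ for all $k<p$. With $Y:=Y_0\otimes Z$ we get
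\begin{equation}\label{EqMult}
m_\nu(N_k)\leqslant\sum_{\Sigma\text{ is $k$-admissible}}m_\nu\bigl(T(\Sigma)\otimes Y\bigr).
\end{equation}
If $d(\Sigma)<d$, then by Cauchy's formula all partitions occurring in $T(\Sigma)$ have fewer than $d$ rows. Such $\Sigma$ contribute nothing to~(\ref{EqMult}) when $\nu_d>e$.

Suppose that $m(\lambda)\ne0$ and $\lambda_d>e+p$. If $k(\lambda)\geqslant p$, apply~(b) to a partition $\mu\subseteq\lambda$ with $\bar\mu=\bar\lambda$ and $k(\mu)=p$. By the branching rule, $P_n$ then has a nonzero $p$-alternating element, contrary to Lemma~\ref{LemmaJk}. Hence $k:=k(\lambda)<p$. For $\nu$ from~(b) we have $m(\lambda)\leqslant m_\nu(N_k)$, $\nu_d>e$, and $W(\bar\lambda)\cong W(\nu)\otimes\det^k$. Only boundedly many such $\lambda$ have the same $\bar\lambda$. By~(\ref{EqHook}) and~(\ref{EqMult}), the total contribution of these $\lambda$ is
$$O\Bigl(\sum_{k<p}\ \sum_{\substack{\Sigma\text{ is $k$-admissible},\\ d(\Sigma)=d}}n^k\,\bigl\|T(\Sigma)\otimes Y\otimes{\det}^k\bigr\|_{n-k}\Bigr),$$
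which is $O(n^td^n)$ by Lemma~\ref{LemmaGrowth}.

It remains to consider $\lambda$ with $\lambda_d\leqslant e+p$. Since $P_n\subseteq\Hom_F(L^{\otimes n},A)$, Schur--Weyl duality shows that only partitions with at most $\dim L$ rows occur and that $\sum_\lambda m(\lambda)$ is polynomially bounded. Each remaining $\lambda$ has a bounded number of boxes outside its first $d-1$ rows. For $d=1$ and large $n$ there are no such $\lambda$. For $d\geqslant2$ they contribute at most $n^{O(1)}(d-1)^n$.
\end{proof}

\subsection{Lower bound}\label{SubsectionLower}

Fix a $k$-admissible set $\Sigma=\{\alpha_1,\ldots,\alpha_r\}$ with $d(\Sigma)=d$ and $t=k+(\delta(\Sigma)-d^2)/2$. We use the notation of Section~\ref{SectionTraces} for this set.

\begin{lemma}\label{LemmaPolynomials}
There is a number $c$ such that, for every $n\geqslant1$, each $\Phi\in\mathcal T_n$ is a sum of functions
\begin{equation}\label{EqFunction}
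\varphi\bigl(f(x_1,\ldots,x_n,b_1,\ldots,b_c)\bigr)
\end{equation}
where $\varphi\in L^*$, $b_i\in L$, and $f\in\bar V_{n+c}$ is $k$-alternating in its last $c$ variables.
\end{lemma}
\begin{proof}
We refer to the $b_i$ as constants. First we represent $\Phi$ using a bounded number of constants, which may vary from one summand to another. Then we make these numbers equal.

\textit{Step 1.} Take a nonzero element~(\ref{EqWord}) from the definition of $k$-admissibility and mark in it one factor $e_{\alpha_i}$ for each $i$. In the Lie case apply this operator to a vector $v\in L$ on which it does not vanish. In both cases we get a nonzero element of $L$. Replacing the marked factors by variables $z_i\in A$, we obtain a multilinear map $\Gamma(z_1,\ldots,z_r)$ with $\Gamma(e_{\alpha_1},\ldots,e_{\alpha_r})\ne0$.

Choose $l_i\geqslant0$ and $u_i\in J^{l_i}$, where $J^0=A$, such that
$$g:=\Gamma(u_1e_{\alpha_1},\ldots,u_re_{\alpha_r})\ne0$$
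and $l_1+\ldots+l_r$ is as large as possible. If $y_i\in\xi_ie_{\alpha_i}+J$ with $\xi_i\in F$, then by maximality
\begin{equation}\label{EqGamma}
\Gamma(u_1y_1e_{\alpha_1},\ldots,u_ry_re_{\alpha_r})=\xi_1\ldots\xi_r\,g.
\end{equation}
The product $e^{(\alpha)}_{1a}\rho(h_1x_{i_1})\ldots\rho(h_lx_{i_l})e^{(\alpha)}_{b1}$ is congruent modulo $J$ to $e_\alpha$ times the corresponding entry of $E_\alpha$. Hence, taking for the $y_i$ products of such elements, we can make $\xi_1\ldots\xi_r$ equal to any given multilinear product of at most $q_0$ entries. Here $y_i=e_{\alpha_i}$ if no entry of $E_{\alpha_i}$ is needed.

The left-hand side of~(\ref{EqGamma}) then contains a bounded number of fixed factors from $A$. Each of them is a linear combination of products of at most $\dim A$ elements of $\rho(L)$. Choose $\varphi\in L^*$ with $\varphi(g)=1$. By Lemma~\ref{LemmaEntries}, every $\Phi\in\mathcal T_n$ is a sum of functions~(\ref{EqFunction}) with at most $c_0$ constants each, where $c_0$ does not depend on $n$ or $\Phi$. The $k$ alternating sets are the blocks of~(\ref{EqWord}).

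\textit{Step 2.} Suppose that $L$ is associative or that $\dim E_\alpha>1$ for some $\alpha\in\Sigma$. We claim that, for some $\alpha\in\Sigma$ and all large $j$, the idempotent $e_\alpha$ lies in the span $\rho(L)^j$ of products of exactly $j$ elements of $\rho(L)$.

In the associative case, $e_\alpha\in L$ and $e_\alpha=e_\alpha^j$. In the Lie case let $B$ be a Levi subalgebra of $L$. Since $B=[B,B]$, the spaces $\rho(B)^j$ increase with $j$. So for large $j$ they coincide with the algebra $Q$ generated by $\rho(B)$. Consequently, $AQA\subseteq\rho(L)^j$ for all large $j$. If $\dim E_\alpha>1$, then $B$ acts on $E_\alpha$ nontrivially by Lie's theorem. Hence $e_\alpha\in AQA+J$ and $e_\alpha=e_\alpha^p\in AQA$. This proves the claim.

Now, in Step~1, keep one factor $e_\alpha$ of~(\ref{EqGamma}) unexpanded until the end. Then in each summand write it as an element of $\rho(L)^j$, choosing $j$ so that the total number of constants is a fixed large number $c$.

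\textit{Step 3.} It remains to treat a Lie algebra $L$ with $\dim E_\alpha=1$ for all $\alpha\in\Sigma$. In this case the $H$-submodule $[L,L]$ lies in $D_\Sigma$, and $\mathcal T_n$ consists of all $n$-linear forms on $\bar L$.

Let $e_\alpha$ be the rightmost marked factor of the nonzero expression chosen at the beginning of Step~1. Take $a\in L$ with $\rho_\alpha(a)\ne0$. Let $L=L_0\oplus L_1$ be the Fitting decomposition of $\ad a$, so that $\ad a$ is nilpotent on $L_0$ and invertible on $L_1$. The projections $\pi_0$ and $\pi_1$ are polynomials in $\ad a$, the space $L_0$ is a subalgebra, and $L_1\subseteq[L,L]\subseteq D_\Sigma$. Since $\pi_1$ acts on $E_\alpha$ as the identity, we get $e_\alpha\in A\pi_1A$ as in Step~2.

Write $e_\alpha=e_\alpha e_\alpha$ and expand the second factor as an element of $A\pi_1A$. Express through $\rho(L)$ all factors from $A$ standing to the right of this $\pi_1$. Some summand is nonzero. It has the form
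$$\sum_{\sigma\in\Pi}(\sign\sigma)\,(\ldots)\,\pi_1\rho(y_1)\ldots\rho(y_{l-1})y_l,$$
where $(\ldots)$ contains all marked factors and each $y_i$ is either a fixed element of $L$ or one of the $h_jb_{\sigma(j)}$. If every $y_i$ is replaced by $\pi_0y_i$, the expression becomes zero, because $L_0$ is a subalgebra. Hence it is nonzero after some replacement $y_i\mapsto\pi_{\epsilon_i}y_i$, $\epsilon_i\in\{0,1\}$, in which $\epsilon_{i_0}=1$ for some $i_0$.

If $y_{i_0}$ is one of the $h_jb_{\sigma(j)}$, we keep only one nonzero term of the alternation over its block. All elements of this block then become fixed. For the elements $y_i$ that are still alternated, we write $\rho(\pi_{\epsilon_i}y_i)$ as a linear combination of products $\rho(a)^\mu\rho(y_i)\rho(a)^\nu$, with coefficients independent of $y_i$, and again keep a nonzero summand.

We have obtained a nonzero expression of the kind used in Step~1, with $k'\geqslant k-1$ blocks. It contains a fixed element $z\in L_1$, either in a factor $\rho(z)$ or as the vector $v$. Apply Step~1 to this expression, keeping $z$ as a separate constant. For $\Phi\in\mathcal T_n$, the function $\Phi\cdot\det(x_{n+1},\ldots,x_{n+d})$ belongs to $\mathcal T_{n+d}$. Hence
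$$\Phi(x_1,\ldots,x_n)\det(x_{n+1},\ldots,x_{n+d})=\sum_i\varphi\bigl(f_i(x_1,\ldots,x_{n+d},z,b_{i1},\ldots,b_{ic_i})\bigr),$$
where $f_i$ is $k'$-alternating in its last $c_i$ variables, and $c_i\leqslant c_0$ for some $c_0$ independent of $n$ and $\Phi$.

Put $j_i:=c_0+\dim L-c_i$ and choose $z_i\in L_1$ with $(\ad a)^{j_i}z_i=z$. Since $L_0+D_\Sigma=L$, there are $v_1,\ldots,v_d\in L_0$ with $\det(v_1,\ldots,v_d)=1$. In $f_i$, put the commutator $[w_1,[w_2,\ldots,[w_{j_i},w_0]\ldots]]$ of new variables in the place of $z$, and alternate in $w_0,x_{n+1},\ldots,x_{n+d}$. Then substitute
$$w_1=\ldots=w_{j_i}=a,\qquad w_0=z_i,\qquad x_{n+1}=v_1,\ \ldots,\ x_{n+d}=v_d.$$
The terms in which some $v_l$ takes the place of $w_0$ vanish, since $(\ad a)^{j_i}L_0=0$. After applying $\varphi$ and summing over $i$, the other terms give $d!\,\Phi$. Each new polynomial has $k'+1\geqslant k$ alternating sets among its constants. The number of constants is $c_i+j_i+d+1=c_0+\dim L+d+1$ for every $i$.
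\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremMain}]
After extending the base field, we may assume that it is algebraically closed. The upper bound is Lemma~\ref{LemmaUpper}.

Let $c$ be the number from Lemma~\ref{LemmaPolynomials}. Denote by $\bar m(\lambda)$ the multiplicity of $M(\lambda)$ in $\bar V_{n+c}$, and by $X$ the sum of the isotypic components of $\bar V_{n+c}$ with $k(\lambda)\geqslant k$. By~(a), all $k$-alternating elements lie in $X$. By Lemma~\ref{LemmaPolynomials}, $\mathcal T_n$ is contained in the image of the homomorphism of $FS_n$-modules
$$X\otimes L^{\otimes c}\otimes L^*\to\Hom_F(L^{\otimes n},F)$$
defined by~(\ref{EqFunction}), where $S_n$ acts on the first factor only.

The elements of $\mathcal T_n$ are multilinear forms on $\bar L$, so only partitions $\nu$ with at most $d$ rows occur in $\mathcal T_n$. Moreover, $\mathcal T_n^\natural=T_n$. The branching rule gives
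$$m_\nu(T)\leqslant c!\,(\dim L)^{c+1}\sum_{\substack{\lambda\vdash n+c,\ \lambda\supseteq\nu,\\ k(\lambda)\geqslant k}}\bar m(\lambda).$$
For each $\lambda$ in this sum, $k(\lambda)\leqslant c$ and $\nu\subseteq\bar\lambda$. So by~(\ref{EqHook}),
$$\dim M(\nu)\leqslant\dim M(\bar\lambda)=O\bigl(n^{-k}\dim M(\lambda)\bigr).$$
Every $\lambda$ contains at most $(c+1)^d$ such partitions $\nu$. Multiplying by $\dim M(\nu)$ and summing over $\nu$, we get $\|T\|_n=O\bigl(n^{-k}c^H_{n+c}(L)\bigr)$.

By Lemma~\ref{LemmaGrowth}, $n^k\|T\|_n\asymp n^td^n$. This proves the lower bound for all large $n$. Since $L$ is not nilpotent, $c_n^H(L)\geqslant1$ for every $n$, so the bound holds for all $n$ after decreasing $C_1$.
\end{proof}

\end{document}
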